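\documentclass[a4paper]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage{geometry}
\usepackage{cite}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\calB}{\mathcal{B}}
\newcommand{\calC}{\mathcal{C}}
\newcommand{\calF}{\mathcal{F}}
\newcommand{\cl}[1]{\langle #1\rangle}
\newcommand{\Sin}{\Sigma_{\mathrm{in}}}
\newcommand{\Sout}{\Sigma_{\mathrm{out}}}

\title{Tight Gap Results for LCLs on Trees\\ in Quantum-LOCAL and Online-LOCAL}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\noindent\textbf{Abstract.}
We show that every solvable locally checkable labeling problem (LCL) on trees either has an $O(\log n)$-round deterministic LOCAL algorithm, or has locality $\Theta(n^{1/k})$, for one and the same integer $k$, in the deterministic LOCAL, quantum-LOCAL, bounded-dependence, non-signaling and randomized online-LOCAL models.
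In the second case, the best success probability that locality $T$ allows is $\exp(-\Theta(n/T^k))$, and a classical algorithm attains it.
On rooted trees, we also show that locality $o(\log n)$ in any of these models yields an $O(\log^* n)$-round deterministic algorithm.
The lower bounds come from adaptive adversaries that have so few possible moves that an oblivious adversary can guess them.
As a corollary, the quantum-LOCAL complexity of every solvable LCL on rooted trees is $O(1)$, $\Theta(\log n)$, or $\Theta(n^{1/k})$.

\section{Introduction}

Locally checkable labeling problems (LCLs) are graph problems whose solutions are described by finitely many allowed neighborhoods \cite{NS95}.
They have become the standard testing ground for quantum advantage in the LOCAL model.
Some LCLs do admit an advantage \cite{BCD26}, and Flin, Li and Suomela \cite{FLS26} recently showed that every LCL of classical complexity $O(\log^* n)$ can be solved in $O(1)$ quantum rounds.
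Others, such as approximate graph coloring, admit essentially none \cite{CDG24}.
Negative results are usually proved in a stronger model that does not mention quantum information.
In increasing order of strength, the usual choices are the bounded-dependence model, the non-signaling model \cite{GKM09}, and the randomized online-LOCAL model \cite{ACD25}.
On general graphs these models can be far stronger than LOCAL, as shared randomness alone gives an exponential speedup for some LCLs \cite{BGK25}.

On trees, the classical picture is complete: a deterministic complexity that is not $O(\log n)$ must be $\Theta(n^{1/k})$ for an integer $k\ge1$ \cite{CP19,Cha20}.
For the stronger models, the following was known.
\begin{enumerate}
\item On regular trees without inputs, the classes $\Theta(n^{1/k})$ are the same in deterministic LOCAL and in randomized online-LOCAL. On rooted regular trees without inputs, so is the class $\Theta(\log n)$ (Dhar et al.\ \cite{DKL24}).
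\item On general trees, locality $o(n)$ in randomized online-LOCAL implies locality $O(\sqrt n)$ in LOCAL \cite{DKL24}.
\item On general trees, locality $n^{o(1)}$ in the bounded-dependence model implies locality $O(\log n)$ in deterministic LOCAL (d'Amore and Lievonen \cite{DL26}).
\item On general rooted trees, locality $o(\log\log\log n)$ in randomized online-LOCAL implies locality $O(\log^* n)$ in deterministic LOCAL (Akbari et al.\ \cite{ACD25}).
\end{enumerate}
These results leave room for a problem of classical complexity $\Theta(\sqrt n)$ on trees that can be solved in $n^{0.01}$ quantum rounds, or with logarithmic locality in the non-signaling model.
In this work we rule out every such speedup.
We prove that a solvable LCL on trees, with arbitrary inputs and degrees up to $\Delta$, either has deterministic complexity $O(\log n)$, or has locality $\Theta(n^{1/k})$ with the same $k$ in all models from deterministic LOCAL to randomized online-LOCAL.
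This strengthens the theorem of \cite{DL26} in two ways: no independence is assumed, and every polynomial gap is obtained along with the superlogarithmic one.

The proof also determines how the success probability depends on the locality.
For a problem of complexity $\Theta(n^{1/k})$, the best success probability with locality $T$ is $\exp(-\Theta(n/T^k))$ in randomized LOCAL, in randomized online-LOCAL, and in every model in between (Theorem~\ref{thm:main}).
In particular, the conclusion of \cite{DL26} already follows from an algorithm that succeeds with probability $\exp(-n^{0.99})$.

On rooted trees we can go below $\log n$.
We improve the threshold $o(\log\log\log n)$ of \cite{ACD25} to the optimal $o(\log n)$ (Theorem~\ref{thm:rooted}).
Together with \cite{FLS26}, this determines the quantum complexity of all LCLs on rooted trees, which was previously known for regular trees without inputs.
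The same statement is false on unrooted trees, where sinkless orientation has randomized complexity $\Theta(\log\log n)$ and deterministic complexity $\Theta(\log n)$ \cite{BFH16,CKP19,GS17}.
We do not classify the sublogarithmic region on unrooted trees.

\section{Preliminary definitions}

\subsection{The models}

In the \emph{LOCAL model}, the nodes of an $n$-node graph know $n$ and have distinct $O(\log n)$-bit identifiers.
They communicate in synchronous rounds, with no bound on messages or local computation.
\emph{Randomized LOCAL} adds private random bits, and \emph{quantum-LOCAL} adds quantum computation and communication.
Each node outputs a label for each of its half-edges.

An \emph{outcome} assigns a distribution over output labelings to every input.
It is \emph{non-signaling} with locality $T$ if the joint distribution of the outputs of any node set depends only on $n$ and on the radius-$T$ neighborhood of that set.
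The \emph{bounded-dependence model} additionally requires that sets at distance more than $2T$ have independent outputs.
A $T$-round quantum algorithm has both properties \cite{ACD25}.

In the \emph{online-LOCAL model} \cite{AEL23} with locality $T$, the nodes are presented one at a time.
When a node is presented, the algorithm must choose its output.
To do so it may use $n$, the order so far, and the subgraph induced by the radius-$T$ balls around all nodes presented so far, with identifiers, port numbers and inputs.
A \emph{randomized} online-LOCAL algorithm is a distribution over deterministic ones.
Its adversary is oblivious: the input and the order are fixed before the algorithm is drawn.

Akbari et al.\ \cite{ACD25} showed that a non-signaling outcome with locality $T$ is the output distribution of a randomized online-LOCAL algorithm with locality $T$.
The algorithm picks any input consistent with what it has seen, and samples the new labels from the outcome conditioned on the old ones.
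It therefore suffices to prove upper bounds in LOCAL and lower bounds in randomized online-LOCAL.
When we speak of the locality of a problem, the success probability is at least $1-1/n$.

\subsection{Locally checkable labeling problems}

On forests, every LCL is equivalent to a \emph{node-edge checkable} one, up to constant-round reductions \cite{BCM21}.
As in \cite{DL26}, we use this form.
A problem $\Pi$ consists of finite alphabets $\Sin$ and $\Sout$, a degree bound $\Delta\ge2$, and two sets $\calC_V$ and $\calC_E$ of multisets over $\Sigma=\Sin\times\Sout$.
An \emph{instance} is a forest of maximum degree at most $\Delta$ with an arbitrary input label on each half-edge.
A \emph{solution} adds output labels so that the half-edges of every non-isolated node form a multiset in $\calC_V$, and those of every edge form a multiset in $\calC_E$.

In the \emph{rooted} setting, each half-edge is also marked \emph{up} or \emph{down}.
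Every edge has one half-edge of each direction, and every node has at most one up half-edge, which leads to its parent.

We assume that $\Pi$ is \emph{solvable}, that is, every instance has a solution.
Like the main theorem of \cite{DL26}, our theorems are stated for forests.
Theorem~\ref{thm:main} and Remark~\ref{rem:connected} explain what holds for connected instances.
All constants may depend on $\Pi$, but never on $n$ or $T$.

\section{Overview of the analysis}

We associate with each problem a number $k\in\{1,2,\dots\}\cup\{\infty\}$, its \emph{rank}.
It counts how many levels of a rake-and-compress decomposition the problem can tolerate.
This part follows Chang and Pettie \cite{CP19} and Chang \cite{Cha20}, who introduced the use of finitely many types, pumping, and labels fixed in the middle of long paths.
Our description by sets of labels is close to that of \cite{BCM21}.

The new part is the lower bound.
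As in earlier online-LOCAL lower bounds \cite{AEL23,DKL24}, we show the algorithm the middles of many disjoint pieces and only then decide how to join them.
The arguments of \cite{CP19,Cha20,DL26} rely on distant pieces being labeled independently, whereas an online algorithm can correlate them at will.
An adaptive adversary could simply select pieces that received the same label, but an oblivious one cannot guess that many labels.

We avoid this by making the pieces check each other.
We use long paths whose end-to-end relation is transitive.
If $m$ such paths can be chained both in the order $1,\dots,m$ and in the order $m,\dots,1$, then their labels are interchangeable, and one guess describes them all.
Otherwise, one of these two chains already defeats the algorithm.
In either case the adversary chooses among a constant number of moves.

\subsection{The rank of a problem}\label{sec:rank}

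A \emph{fragment} is a forest with input labels in which some half-edges are not yet joined to another half-edge.
We call half-edges \emph{ports}, and unjoined ones \emph{open}.
The degree bound counts all ports.
In the rooted setting, a node has at most one up port, and only ports of opposite directions may be joined.
Every fragment becomes an instance if we attach a node of degree one to each open port.

Let $Q=\Sigma\times\Sigma$ be the set of \emph{states}, and write $\overline{(a,b)}=(b,a)$.
A labeling of a fragment gives each port a state $q$.
Its first coordinate is the label of the port, and its second is the label of the opposite half-edge.
We say that $q$ \emph{leaves} and $\bar q$ \emph{enters} through the port.
The labeling is \emph{valid} if joined ports have states of the form $q,\bar q$, every state forms a multiset in $\calC_E$, and at each non-isolated node the first coordinates agree with the inputs and form a multiset in $\calC_V$.
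The valid labelings of an instance are exactly its solutions.

A \emph{class} is a subset of $Q$, and a \emph{family} is a set of classes.
A \emph{template} over a family $\calF$ is a nonempty connected fragment in which each open port is either a \emph{terminal} or a \emph{hole}.
Each hole is annotated with a class from $\calF$, and in a valid labeling of the template the state entering through a hole must belong to that class.
We use templates with at most two terminals.
\begin{itemize}
\item A template without terminals is \emph{closed}.
The family $\calF$ is \emph{safe} if every closed template over $\calF$ has a valid labeling.
The family with no members is safe, because $\Pi$ is solvable.
\item The \emph{class} of a template with one terminal is the set of states that leave through the terminal in valid labelings.
We write $\cl{\calF}$ for $\calF$ together with the classes of all such templates over $\calF$.
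\item The \emph{relation} of a template with a left and a right terminal is the set of pairs $(p,q)$ such that, in some valid labeling, $p$ enters on the left and $q$ leaves on the right.
We write $S(\calF)$ for the set of relations of such templates over $\calF$.
\end{itemize}
Concatenating two templates composes their relations, which we write as $RR'$.
Exchanging the terminals turns $R$ into $R^\dagger=\{(\bar q,\bar p):(p,q)\in R\}$.
Turning the left terminal into a hole annotated with $A$ gives the class $AR=\{q:(p,q)\in R\text{ for some }p\in A\}$.
We abbreviate $\{p\}R$ to $pR$.
A hole can be replaced by a template of the same class, and hence
\begin{equation}\label{eq:closure}
\cl{\cl{\calF}}=\cl{\calF},\qquad S(\cl{\calF})=S(\calF),\qquad \cl{\calF}\text{ is safe if }\calF\text{ is safe}.
\end{equation}

In the rooted setting, classes and relations also record the directions of their terminals.
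A class may annotate a hole, and a product may be formed, only if the corresponding ports can be joined.
In both settings there are at most $s=4\cdot2^{|Q|^2}$ relations, and finitely many families.
A relation $E$ is \emph{idempotent} if $EE$ is defined and equals $E$.
An idempotent relation is transitive.

\begin{definition}
A \emph{successor} of $\calF$ is obtained by choosing a state $p_E$ for every idempotent $E\in S(\calF)$, and adding all the classes $p_EE$ and $\overline{p_E}E^\dagger$ to $\calF$.
A \emph{chain} of length $L$ is a sequence $\calF_1,\dots,\calF_L$ in which $\calF_1$ has no members and each $\calF_{i+1}$ is a successor of $\calF_i$.
It is \emph{safe} if $\calF_L$ is safe.
The \emph{rank} of $\Pi$ is the supremum of the lengths of safe chains.
\end{definition}

The rank is at least $1$, and a prefix of a safe chain is safe.
Safe chains give algorithms, by the following lemma, which we prove in Appendix~\ref{app:algorithm}.
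Its first part is essentially the algorithm of \cite{CP19,Cha20}.

\begin{lemma}\label{lem:upper}
There is a constant $c\ge1$ with the following property.
Suppose that $\Pi$ has a safe chain of length $L$.
Let $\gamma\ge2c$ be an integer, and let $\mu=n(c/\gamma)^L$.
\begin{enumerate}
\item If $\mu\le1$, a deterministic LOCAL algorithm solves $\Pi$ in $O(L\gamma+\log^*n)$ rounds.
\item For any $\mu$, a randomized LOCAL algorithm solves $\Pi$ in $O(L\gamma)$ rounds with probability at least $\exp(-O(\mu))$.
\end{enumerate}
The hidden constants depend only on $\Pi$.
\end{lemma}

\subsection{Tests and traps}\label{sec:traps}

A \emph{test} for locality $T$ is a fragment together with a sequence of its edges, called \emph{queries}, such that
\begin{equation}\label{eq:far}
\text{every endpoint of a query is at distance more than $T$ from every node with an open port.}
\end{equation}
Its \emph{size} is the number of nodes plus the number of open ports.
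Its nodes have identifiers $1,2,\dots$.

We run a deterministic online-LOCAL algorithm on a test by presenting the endpoints of the queries in order, skipping repetitions.
By \eqref{eq:far}, the algorithm sees no open port, so the run does not depend on how the fragment is completed.
The labels of the two half-edges of a query form a state, the \emph{answer} to that query.
The algorithm \emph{fails} the test if no valid labeling of the fragment agrees with all the answers.

\begin{definition}
An \emph{$(M,N)$-trap} for locality $T$ is a set of at most $M$ tests, each of size at most $N$, such that every deterministic online-LOCAL algorithm with locality $T$ fails at least one of them.
\end{definition}

\begin{lemma}\label{lem:repeat}
Suppose that there is an $(M,N)$-trap for locality $T$, and let $n\ge N$.
For every randomized online-LOCAL algorithm with locality $T$, there are an $n$-node instance and an order on which it succeeds with probability at most $\exp(-n/(2MN))$.
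If $\Pi$ is unrooted, $\Delta\ge3$, and every component of every test has an open port, then the instance can be chosen to be a tree.
\end{lemma}

\begin{proof}
Draw $t=\lfloor n/N\rfloor$ tests from the trap, uniformly and independently.
Take their disjoint union, adding $(j-1)N$ to the identifiers of the $j$th test.
Attach a new node to every open port.
This gives at most $n$ nodes, and we add isolated nodes to reach exactly $n$.
To obtain a tree instead, select one new node in each component, join the selected nodes along a path, and prolong this path.
Give the new nodes unused identifiers from $\{1,\dots,n\}$.
Present the tests one after another, and then all remaining nodes.

Fix the randomness of the algorithm and the first $j-1$ tests.
By \eqref{eq:far}, this fixes everything the algorithm has seen before the $j$th test.
With this history and the shift of the identifiers built in, it acts on the $j$th test as a deterministic algorithm with locality $T$.
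So it fails that test with conditional probability at least $1/M$.
A correct output fails no test.
The success probability is therefore at most $(1-1/M)^t\le\exp(-n/(2MN))$, and some fixed choice of the tests achieves this bound.
\end{proof}

We construct traps with an \emph{adaptive} adversary.
It may add nodes, which it numbers consecutively, join open ports of different components, and make queries that satisfy \eqref{eq:far}.
Adding and joining preserve \eqref{eq:far}, since any new path out of a component passes through a node that had an open port.
For the same reason, they do not change what the algorithm saw earlier.
Running the algorithm on the final test thus reproduces the interaction.
If the adversary always ends with a failed test, then the set of tests with which it can end is a trap.

At any point of the interaction, an \emph{$A$-plug} is a component with a distinguished open port and the following two properties.
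\begin{enumerate}
\item[(P1)] In every valid labeling of the component that agrees with the answers so far, the state leaving through the distinguished port belongs to $A$.
\item[(P2)] The path from the distinguished port to any other open port of the component contains an endpoint of a query.
\end{enumerate}
To \emph{fill} a template, we create a copy of it and join each hole, annotated with some $A$, to the distinguished port of an unused $A$-plug.
By (P1), a valid labeling of the result that agrees with the answers restricts to a valid labeling of the template.

\section{Trapping procedure}\label{sec:poly}

In this section we prove the following lemma, which together with Lemmas~\ref{lem:upper} and~\ref{lem:repeat} gives the main theorem.

\begin{lemma}\label{lem:trap}
If $\Pi$ has finite rank $k$, then for every $T\ge1$ there is an $(O(1),O(T^k))$-trap for locality $T$.
Every component of every test in it has an open port.
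\end{lemma}

\subsection{The adversary}

For every family $\calF$, fix a template over $\calF$ for each idempotent in $S(\calF)$.
If $\calF$ is not safe, also fix a closed template over $\calF$ that has no valid labeling.
These are finitely many templates.
Let $b\ge1$ bound the number of nodes plus ports in each of them, and set
\[
r=T+2,\qquad m_i=b\,(1+4srb)^{k+1-i}\quad(1\le i\le k+1).
\]

The adversary works in stages $i=1,\dots,k$.
At the start of stage $i$ it holds a chain $\calF_1,\dots,\calF_i$ and, for every $A\in\calF_i$, a separate stock of $m_i$ unused $A$-plugs.
For $i=1$ this requires nothing.
Stage $i$ has three steps.

\begin{enumerate}
\item For every idempotent $E\in S(\calF_i)$, build $m=2m_{i+1}$ \emph{$E$-strands}.
Each is a concatenation of $2r$ filled copies of the template fixed for $E$.
Query the \emph{central edge} of every strand, which joins its copies $r$ and $r+1$.
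Let $x^E_j$ be the answer in the $j$th $E$-strand, read from left to right.

\item If $(x^E_j,x^E_{j+1})\notin E$ for some $E$ and $j$, concatenate the $E$-strands in the order $1,\dots,m$ and stop.
Otherwise, if $(x^E_{j+1},x^E_j)\notin E$ for some $E$ and $j$, concatenate them in the order $m,\dots,1$ and stop.
In both cases every strand keeps its own left-to-right orientation.

\item Otherwise, let $p_E=x^E_1$ for every $E$, and let $\calF_{i+1}$ be the resulting successor of $\calF_i$.
Use half of the $E$-strands as $p_EE$-plugs, with the right terminal distinguished.
Use the other half as $\overline{p_E}E^\dagger$-plugs, with the left terminal distinguished.
\end{enumerate}

If the adversary completes stage $k$, then $\calF_{k+1}$ is not safe, because the rank is $k$.
It then fills the closed template fixed for $\calF_{k+1}$ and stops.
All remaining choices, such as which plug goes into which hole, follow a fixed rule that does not look at the answers.

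\subsection{Analysis}

\begin{proof}[Proof of Lemma~\ref{lem:trap}]
We first check that step 1 is possible.
It uses at most $s\cdot2m_{i+1}\cdot2rb=m_i-m_{i+1}$ plugs, so at least $m_{i+1}$ plugs remain in each stock.
The endpoints of a central edge are at distance at least $r-1>T$ from the nodes that carry the terminals of the strand.
Every other open port of the strand lies in a plug.
By (P2), the path to it passes through an endpoint of an earlier query, which is at distance more than $T$ from it.
Hence the new queries satisfy \eqref{eq:far}.

Suppose that the adversary stops in step 2.
Between the central edges of two consecutive strands lie $2r$ filled copies of a template with relation $E$.
In a valid labeling that agrees with the answers, the states of these two edges therefore form a pair in $E^{2r}=E$.
The order was chosen so that some consecutive pair is not in $E$.
Thus the algorithm fails the test.

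Suppose that the adversary reaches step 3.
Consecutive answers are then related by $E$ in both directions.
As $E$ is transitive and $m\ge2$, we get
\[
(p_E,x^E_j)\in E\quad\text{and}\quad(x^E_j,p_E)\in E\qquad\text{for all }j.
\]
Take a valid labeling of the $j$th $E$-strand that agrees with the answers.
If $q$ leaves on the right, then $(x^E_j,q)\in E^r=E$, so $(p_E,q)\in E$ and $q\in p_EE$.
If $\bar q$ leaves on the left, then $(q,x^E_j)\in E$, so $(q,p_E)\in E$ and $\bar q\in\overline{p_E}E^\dagger$.
This proves (P1) for the new plugs.
Property (P2) holds because the path between the two terminals contains the central edge, and a path to any other open port enters an older plug through its distinguished port.
So the requirements of stage $i+1$ are met.

After stage $k$, each stock contains $m_{k+1}=b$ plugs, which suffices to fill the closed template.
That template has no valid labeling, so the algorithm fails this test as well.

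It remains to count.
In each stage the adversary either stops, choosing an idempotent and one of two orders, or continues, choosing the states $p_E$.
These choices determine the test.
Hence there are at most $(2s+|Q|^s)^k$ tests, a number independent of $T$.
Stage $i$ creates at most $m_i$ nodes and ports, so every test has size at most $m_1+\dots+m_k+b=O(T^k)$.

Finally, strands and concatenations of strands have open terminals.
The closed template has at least one hole, since $\Pi$ is solvable, and the strand in that hole still has one open terminal.
So every component has an open port.
\end{proof}

We are now ready for the main theorem.

\begin{theorem}\label{thm:main}
Let $\Pi$ be a solvable LCL on unrooted or rooted forests, and let $k$ be its rank.
If $k=\infty$, then $\Pi$ has an $O(\log n)$-round deterministic LOCAL algorithm.
If $k<\infty$, then $\Pi$ has an $O(n^{1/k})$-round deterministic LOCAL algorithm, and there is a constant $C$ such that the following hold.
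\begin{enumerate}
\item For $T\ge1$ and $n\ge CT^k$, every randomized online-LOCAL algorithm with locality $T$ succeeds with probability at most $\exp(-n/(CT^k))$ on some $n$-node instance and order.
If $\Pi$ is unrooted and $\Delta\ge3$, the instance can be chosen to be a tree.
\item For $T\ge C$, some $T$-round randomized LOCAL algorithm succeeds with probability at least $\exp(-Cn/T^k)$ on every $n$-node instance.
\end{enumerate}
\end{theorem}

\begin{proof}
For the deterministic algorithms, apply the first part of Lemma~\ref{lem:upper}.
If $k=\infty$, take $\gamma=\lceil2c\rceil$ and $L=\lceil\log_2(n+1)\rceil$.
If $k<\infty$, take $\gamma=\lceil2cn^{1/k}\rceil$ and $L=k$.
Statement 1 follows from Lemmas~\ref{lem:trap} and~\ref{lem:repeat}.
Statement 2 is the second part of Lemma~\ref{lem:upper} with $L=k$ and $\gamma=\lfloor\delta T\rfloor$, for a small enough constant $\delta>0$.
\end{proof}

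\begin{corollary}\label{cor:gaps}
Consider an algorithm for a solvable LCL $\Pi$ on forests in the quantum-LOCAL, bounded-dependence, non-signaling or randomized online-LOCAL model.
\begin{enumerate}
\item If it has locality $n^{o(1)}$ and success probability at least $\exp(-n^{1-\varepsilon})$ for a fixed $\varepsilon>0$, then $\Pi$ has an $O(\log n)$-round deterministic LOCAL algorithm.
\item If it has locality $o(n^{1/j})$ for an integer $j\ge1$, and success probability at least a positive constant, then $\Pi$ has an $O(n^{1/(j+1)})$-round deterministic LOCAL algorithm.
\end{enumerate}
\end{corollary}

\begin{proof}
In the first case, a finite rank would bound the success probability by $\exp(-n^{1-o(1)})$, so the rank is infinite.
In the second case, a rank of at most $j$ would make the success probability tend to $0$, so the rank is at least $j+1$.
\end{proof}

\begin{remark}
The proof of Theorem~\ref{thm:main}, including the appendix, uses that $Q$ is finite but never that $\Delta$ is.
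The theorem therefore also holds for unbounded degrees, with finite alphabets and an arbitrary set $\calC_V$ of finite multisets.
This covers the node-edge checkable form of the locally finite labelings of Schmid \cite{Sch26}, who proved the deterministic gaps for them.
\end{remark}

\section{Trapping procedure for rooted trees}\label{sec:rooted}

In this section $\Pi$ is a solvable problem on rooted forests, and $\Delta$ is finite.
We prove the following dichotomy.

\begin{lemma}\label{lem:dichotomy}
Either $\Pi$ has an $O(\log^*n)$-round deterministic LOCAL algorithm, or for every $T\ge1$ there is a $(2^{O(T)},2^{O(T)})$-trap for locality $T$.
\end{lemma}

The algorithm cuts the tree into parts of constant height, as in \cite{ACD25}.
The adversary uses the fact that there are only a constant number of families, however large $T$ is.
It can therefore show the algorithm a counterexample to every family at once.

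\subsection{Certificates}

We read the states of edges from child to parent.
The families $\calF$ in this section consist of classes whose terminal is an up port, so they annotate down ports.

Fix $T\ge1$, and let $r=T+2$ and $h=4r$.
A \emph{cone} is a connected fragment with three properties: its top node, of depth $0$, has an open up port; all its nodes have depth less than $h$; and all its other open ports are at nodes of depth $h-1$.
We call the latter \emph{bottom ports}.
A cone has at most $\Delta^h$ nodes and at most $\Delta^h$ bottom ports.
The \emph{level} of an edge is the depth of its lower endpoint.

Let $z$ assign a state to each edge of level $3r$ in a cone $B$.
The nodes of depth less than $3r$ form a template, in which the top port is the terminal and the port leading to an edge $e$ of level $3r$ is a hole annotated with $\{z(e)\}$.
Let $A(B,z)$ be its class.
Let $B_e$ be the part of $B$ below $e$, with the port at $e$ as its terminal.

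\begin{definition}
The assignment $z$ is an \emph{$\calF$-anchoring} of $B$ if
\begin{enumerate}
\item[(A1)] $A(B,z)\in\calF$, and
\item[(A2)] for every edge $e$ of level $3r$, and every annotation of the bottom ports of $B_e$ with classes from $\cl{\calF}$, the class of $B_e$ contains $z(e)$.
\end{enumerate}
A \emph{$T$-certificate} is a safe family $\calF$ such that every cone has an $\calF$-anchoring.
\end{definition}

\subsection{Analysis}

Lemma~\ref{lem:dichotomy} is the combination of the next two lemmas.

\begin{lemma}\label{lem:logstar}
If $\Pi$ has a $T$-certificate for some $T$, then it has an $O(\log^*n)$-round deterministic LOCAL algorithm.
Only the initial $O(1)$-coloring of a bounded-degree auxiliary graph takes more than $O(1)$ rounds.
\end{lemma}

\begin{proof}
Let $\calF$ be the certificate, so that $h$ is a constant.
Let $D$ be the digraph with an arc from each node to each of its proper ancestors at distance less than $h$.
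It has bounded degree, so it can be properly colored with $O(1)$ colors in $O(\log^*n)$ rounds \cite{Lin92}.

We then use the two-pass construction of a semi-kernel \cite{CL74}.
In increasing order of color, add each node to a set $Y$ unless it already has an arc into $Y$.
Every arc inside $Y$ then leads to a larger color.
In decreasing order of color, add each node of $Y$ to a set $Z$ unless it already has an arc into $Z$.
No arc joins two nodes of $Z$, and every node reaches $Z$ along at most two arcs.

For each non-root node $v\in Z$, let $B_v$ be the cone formed by $v$ and its descendants at distance less than $h$.
These cones are disjoint, since no arc joins two nodes of $Z$.
Each $v$ fixes the states of an $\calF$-anchoring $z_v$ on the edges of level $3r$ in $B_v$.
Call these edges \emph{anchored}, and consider the components obtained by cutting them.

The components have height at most $3h$.
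Indeed, suppose that $u$ has no root within distance $3h$ above it.
The ancestor of $u$ at distance $h$ has a node $v\in Z$ at most $2h$ steps above it.
This $v$ is not a root, and the path from $u$ to $v$ contains an anchored edge of $B_v$.
Each component can therefore be labeled by brute force in $O(1)$ rounds, provided that it has a valid labeling that agrees with the anchored states.

Let $X$ be a component.
If $w\in X$ is a non-root node of $Z$, then $w$ and its descendants in $X$ are exactly the nodes of $B_w$ of depth less than $3r$.
Every anchored edge that leaves $X$ downwards belongs to such a cone.
Replace each of these parts by a hole annotated with $A(B_w,z_w)$, which belongs to $\calF$ by (A1).
If $X$ contains a root, the result is a closed template over $\calF$, and it has a valid labeling because $\calF$ is safe.
Otherwise $X$ hangs from an anchored edge $e$ of some cone $B_v$.
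The result then consists of $(B_v)_e$ with a hole or a template over $\calF$ at each bottom port.
By (A2), it has a valid labeling with state $z_v(e)$ on $e$.
In both cases the labeling extends into the replaced parts, by the definition of $A(B_w,z_w)$.
\end{proof}

\begin{lemma}\label{lem:rootedtrap}
If $\Pi$ has no $T$-certificate, then there is a $(2^{O(T)},2^{O(T)})$-trap for locality $T$.
\end{lemma}

\begin{proof}
For each safe family $\calF$, fix a cone $B_\calF$ that has no $\calF$-anchoring.
Let $\calB$ be the set of these cones; its size is bounded by the number of families.
For each family $\calF$, fix a template over $\calF$ for every class in $\cl{\calF}\setminus\calF$.
If $\calF$ is not safe, also fix a closed template over $\calF$ without a valid labeling.
These templates do not depend on $T$.
Let $b\ge1$ bound the number of nodes plus ports in each of them.

The \emph{upper half} of a cone consists of its nodes of depth less than $2r$.
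The \emph{lower half} consists of the other nodes, and may be disconnected or empty.
For every $B\in\calB$, the adversary creates one copy of the lower half and $b\Delta^h$ copies of the upper half.
It queries all edges of level $3r$ in the lower half, and all edges of level $r$ in each upper half.
The depth of an endpoint of a query differs by at least $r-1>T$ from the depth of every node with an open port in the same half, so \eqref{eq:far} holds.
Let $z_B$ be the answers in the lower half of $B$.

\emph{Case 1.}
For some $B$, joining one of the upper halves to the lower half gives a copy of $B$ with no valid labeling that agrees with the answers.
The adversary makes this join, and the algorithm fails.

If Case 1 does not apply, then every upper half of $B$ is an $A(B,z_B)$-plug, with its top port distinguished.
Property (P2) is clear.
For (P1), let $\sigma$ be a valid labeling of an upper half that agrees with the answers.
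Let $\tau$ be a valid labeling of this upper half joined to the lower half that agrees with the answers in both.
The two labelings coincide on all edges of level $r$.
Using $\sigma$ at the nodes of depth less than $r$ and $\tau$ at all other nodes gives a valid labeling of $B$ that agrees with $z_B$.
Hence the state of $\sigma$ at the top port belongs to $A(B,z_B)$.

The adversary thus has at least $b\Delta^h$ plugs for every class in the family
\[
\calF=\{A(B,z_B):B\in\calB\}.
\]

\emph{Case 2.}
The family $\calF$ is not safe.
The adversary fills the closed template fixed for $\calF$, and the algorithm fails.

\emph{Case 3.}
The family $\calF$ is safe.
Then $B=B_\calF$ belongs to $\calB$, so $z_B$ satisfies (A1).
As $B$ has no $\calF$-anchoring, (A2) fails for some edge $e$ and some annotation of the bottom ports of $B_e$.
Choose this annotation as a function of $\calF$, $e$ and $z_B(e)$.
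To each bottom port of $B_e$, annotated with $A$, the adversary joins an $A$-plug if $A\in\calF$, and otherwise the filled template fixed for $A$.
This takes at most $b\Delta^h$ plugs.
In a valid labeling that agrees with the answers, the states entering the bottom ports of $B_e$ respect the annotation.
The state of $e$ then differs from $z_B(e)$, a contradiction.
So the algorithm fails.

In Case 1, the test is determined by a cone and one of its upper halves.
In Cases 2 and 3, it is determined by the map $B\mapsto A(B,z_B)$, for which there are $O(1)$ possibilities, and by $e$ and $z_B(e)$.
There are thus $O(\Delta^h)$ tests, each of size $O(\Delta^{2h})$, and $h=4T+8$.
\end{proof}

Lemmas~\ref{lem:dichotomy} and~\ref{lem:repeat} now give our second theorem.

\begin{theorem}\label{thm:rooted}
Let $\Pi$ be a solvable LCL on rooted forests.
Either $\Pi$ has an $O(\log^*n)$-round deterministic LOCAL algorithm, or there is a constant $C$ with the following property.
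For $T\ge1$ and $n\ge2^{CT}$, every randomized online-LOCAL algorithm with locality $T$ succeeds with probability at most $\exp(-n/2^{CT})$ on some $n$-node instance and order.
In the latter case, $\Pi$ has locality $\Omega(\log n)$ in randomized online-LOCAL.
\end{theorem}

For problems of infinite rank, this bound has the right form.
Lemma~\ref{lem:upper} with constant $\gamma$ and $L=\Theta(T)$ gives success probability at least $\exp(-n/2^{\Omega(T)})$ for all sufficiently large $T$.

\begin{corollary}\label{cor:rooted}
Every solvable LCL on rooted forests falls into exactly one of the following classes.
\begin{enumerate}
\item Its locality is $O(\log^*n)$ in deterministic LOCAL, and $O(1)$ in quantum-LOCAL and all stronger models.
\item Its locality is $\Theta(\log n)$ in all models from deterministic LOCAL to randomized online-LOCAL.
\item For some integer $k\ge1$, its locality is $\Theta(n^{1/k})$ in all these models.
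\end{enumerate}
\end{corollary}

\begin{proof}
Suppose that $\Pi$ has a $T$-certificate for some $T$.
Flin, Li and Suomela \cite{FLS26} showed that graphs of constant maximum degree $d$ can be colored with $d+1$ colors in $O(1)$ quantum rounds, with high probability.
By Lemma~\ref{lem:logstar}, $\Pi$ is then in the first class.
Otherwise its locality is $\Omega(\log n)$ by Lemmas~\ref{lem:rootedtrap} and~\ref{lem:repeat}.
Theorem~\ref{thm:main} places it in the second class if its rank is infinite, and in the third class if not.
\end{proof}

\begin{remark}\label{rem:connected}
On \emph{connected} rooted trees the success probability need not be exponentially small.
For example, a shared coin lets all nodes output an input bit of the root with probability $1/2$.
However, for $\Delta\ge3$ the locality bounds of Corollary~\ref{cor:rooted} remain valid there.

To see this, note that every component of one of our tests has an open up port, except possibly a filled closed template that contains a root.
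That component has an open down port.
In Section~\ref{sec:poly}, the unused terminal of any plug that fills it is such a port.
In Section~\ref{sec:rooted}, if none of its plugs had one, then each would be a whole cone whose class equals its annotation, and the component would be an instance without a solution.
We can therefore hang the other components from the nodes of a directed path, and hang this path from that down port if the exceptional component exists.
Closing the remaining ports and prolonging the path extends any single test of size $N$ to a rooted tree with $n$ nodes, for every $n\ge 3N$.
A randomized algorithm fails some test of an $(M,N)$-trap with probability at least $1/M$, which exceeds $1/n$ when $M<n$.
\end{remark}

\appendix

\section{Hierarchical decomposition and the labeling algorithm}\label{app:algorithm}

In this appendix we prove Lemma~\ref{lem:upper}.
We use rake and compress \cite{MR85} in the manner of \cite{CP19,Cha20}, and we split long paths as in \cite{DL26}.
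Let $\ell=s+2$ and $c=2\ell+4$.
Fix a safe chain $\calF_1,\dots,\calF_L$ and an integer $\gamma\ge2c$.

\subsection{The decomposition}

Degrees in this appendix refer to the forest of nodes that have not been deleted.
A \emph{rake} simultaneously deletes all nodes of degree at most one, except that in a component with a single edge it deletes only the endpoint with the larger identifier.
A \emph{compress} deletes $v_2,\dots,v_{m-1}$ from every maximal path $v_1\dots v_m$ of degree-two nodes with $m\ge\ell+2$.
Phase $i$, for $i=1,\dots,L$, performs $\gamma$ rakes, followed by one compress if $i<L$.
All phases together take $O(L\gamma)$ rounds.
Let $F^*$ be the forest that remains at the end.

\begin{lemma}\label{lem:shrink}
After $\gamma$ rakes, a forest with $N$ nodes has at most $N/\gamma$ nodes of degree at most one, at most $2N/\gamma$ nodes of degree other than two, and at most $2N/\gamma$ maximal paths of degree-two nodes.
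After a further compress, it has at most $cN/\gamma$ nodes.
\end{lemma}

\begin{proof}
When a node of degree one is deleted, say that its neighbor \emph{absorbs} it, together with all nodes it had absorbed.
We claim that a node of degree at most one after $j$ rakes has absorbed at least $j$ nodes.
For $j\ge1$, such a node lost a neighbor in the $j$th rake.
Otherwise it would have had degree at most one before that rake, and either it or its neighbor would have been deleted.
The lost neighbor had degree one after $j-1$ rakes, so the claim follows by induction.
Distinct surviving nodes have absorbed disjoint sets, which gives the first bound.

A forest has no more nodes of degree at least three than leaves, which gives the second bound.
Replacing each maximal path of degree-two nodes by an edge yields a forest on the other nodes, which gives the third.
A compress leaves at most $\ell+1$ nodes of each such path, so at most $(2+2(\ell+1))N/\gamma=cN/\gamma$ nodes remain.
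\end{proof}

Let $N_L$ be the number of nodes at the start of phase $L$.
By Lemma~\ref{lem:shrink}, $N_L\le n(c/\gamma)^{L-1}$, that is,
\begin{equation}\label{eq:residual}
N_L/\gamma\le\mu/c .
\end{equation}
If $\mu\le1$, then $F^*$ has no node of degree at most one, and so it is empty.

Next we choose \emph{separators} on every compressed path $v_1\dots v_m$, for all phases in parallel.
They are $v_1$, $v_m$, and a maximal set of nodes of $v_{\ell+2}\dots v_{m-\ell-1}$ with pairwise distances greater than $\ell$.
By maximality, consecutive separators are at distance between $\ell+1$ and $2\ell+1$.
The nodes strictly between them form a \emph{segment}, which has between $\ell$ and $2\ell$ nodes.

Suppose that we have a coloring with $K$ colors in which nodes at distance at most $\ell$ on the same compressed path have different colors.
Then the separators can be found in $O(1+\log^*K)$ rounds, as a maximal independent set in a graph of maximum degree $2\ell$ \cite{Lin92}.
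The deterministic algorithm uses the identifiers as colors.
The randomized algorithm uses independent uniform colors with $K=2\ell\lceil(\gamma/c)^L\rceil$, so that $\log^*K=O(L\gamma)$.
These colors are suitable with probability at least
\begin{equation}\label{eq:colors}
(1-\ell/K)^n\ge e^{-2\ell n/K}\ge e^{-\mu}.
\end{equation}

\subsection{Correctness of the labeling}

We now replay the deletions.
A port that leads to a deleted node becomes a hole, so the remaining components are closed templates.
We annotate the holes so that two invariants hold.
First, at the start of phase $i$ and after each of its rakes, all annotations belong to $\cl{\calF_i}$.
Second, every valid labeling of the remaining templates extends to a solution on the whole forest.

If a node $v$ with a remaining neighbor $u$ is raked, then $v$ with its holes is a template with one terminal.
We annotate the port of $u$ with its class, which lies in $\cl{\calF_i}$ by \eqref{eq:closure}.
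If a node with no remaining neighbor is deleted, it is a closed template over $\cl{\calF_L}$.
It has a valid labeling, because the chain is safe.
Both operations preserve the invariants.

Consider a segment of phase $i$, and orient it using the identifiers.
Its relation is a product $R=R_1\cdots R_t$ with $t\ge\ell$, where $R_j\in S(\calF_i)$ is the relation of its $j$th node.
Among the $s+1$ prefix products $P_j=R_1\cdots R_j$ with $1\le j\le\ell-1$, two are equal, say $P_a=P_{a'}$ with $a<a'$.
Let $W=R_{a+1}\cdots R_{a'}$, so that $P_aW=P_a$.
In the rooted setting, $P_a$ and $W$ end in the same direction, so $WW$ is defined.
Since there are finitely many relations, some power $E\in S(\calF_i)$ of $W$ is idempotent.
With $U=P_a$ and $V=R_{a'+1}\cdots R_t$, we obtain
\[
R=UEEV .
\]
Let $p=p_E$ be the state chosen for $E$ in the successor $\calF_{i+1}$.
Annotate the port of the left separator with $(\bar pE^\dagger)U^\dagger$, and the port of the right separator with $(pE)V$.
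Both classes belong to $\cl{\calF_{i+1}}$.

Suppose that a valid labeling of the remaining templates has $\bar x$ entering the left separator and $y$ entering the right one.
Then $(x,p)\in UE$ and $(p,y)\in EV$, so $(x,y)\in R$, and the labeling extends over the segment.
Once the segments are gone, the separators other than $v_1$ and $v_m$ have no remaining neighbors, and we delete them as above.
The invariants then hold at the start of phase $i+1$.

Given a valid labeling of $F^*$, we undo the deletions in reverse order.
Each restored node or segment chooses an extension of the states on its at most two boundary edges.
Both passes take $O(L\gamma)$ rounds.
If $\mu\le1$, then $F^*$ is empty, and this proves the first part of Lemma~\ref{lem:upper}.

\subsection{Guessing the remaining labels}

For the second part we must also label $F^*$.
Its components are closed templates over $\cl{\calF_L}$, so it has a valid labeling $\sigma$.
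The algorithm marks every edge of $F^*$ that has an endpoint of degree other than two.
It marks every other edge independently with probability $1/\gamma$, and it guesses an independent uniform state for each marked edge.
Each component of the unmarked edges that has fewer than $2\gamma$ edges then looks for a valid labeling that agrees with the guesses.
This takes $O(\gamma)$ rounds.
If any step of the algorithm goes wrong, the nodes involved stop at the time limit with an arbitrary output.

By Lemma~\ref{lem:shrink}, at most $4N_L/\gamma$ edges have an endpoint of degree other than two.
For the analysis, divide the edges of each maximal path of degree-two nodes into consecutive blocks of $\gamma$ edges and one shorter remainder.
There are at most $N_L/\gamma$ blocks and at most $2N_L/\gamma$ remainders.
A block has exactly one marked edge with probability $(1-1/\gamma)^{\gamma-1}\ge1/e$, and a remainder has no marked edge with at least this probability.

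If all these independent events occur, then every unmarked component has fewer than $2\gamma$ edges, and at most $5N_L/\gamma$ edges are marked.
If moreover every guess agrees with $\sigma$, then every component finds a labeling, and together these form a valid labeling of $F^*$.
By \eqref{eq:residual} and \eqref{eq:colors}, the algorithm therefore succeeds with probability at least
\[
e^{-\mu}\cdot e^{-3N_L/\gamma}\cdot|Q|^{-5N_L/\gamma}\ge\exp(-O(\mu)).
\]
This completes the proof of Lemma~\ref{lem:upper}.\qed

\end{document}
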